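\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\ketbra}[1]{\vert #1\rangle\langle #1\vert}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Spectral Gap of the two-dimensional\\ colored lozenge and six-vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
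We study two families of frustration-free quantum spin models in two dimensions,
introduced by Zhang and Klich as generalizations of the colored Fredkin chain.
Their ground states are superpositions of colored surfaces above a floor, with
an amplitude $q$ per unit of volume, and their entanglement changes from an area
law to a volume law at $q=1$. We consider the Hamiltonians on the space spanned
by all surfaces above the floor, with arbitrary colorings. For two or more
colors we obtain an upper bound for the spectral gap that vanishes in the
thermodynamic limit whenever $q\geq1$. For every $q<1$ we prove a positive lower
bound that is independent of the size of the system and of the number of colors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When the ground state of a quantum lattice model changes character at a critical
value of a parameter, one would like to know whether the spectral gap stays open
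all the way up to that value. Perturbation theory cannot decide this, and neither
can a calculation on a system of fixed size, because the correlation length
diverges at the transition. In two dimensions the question is difficult even for
frustration-free models with an explicit ground state. We answer it here for two
models with a transition in the scaling of the entanglement.

The best known examples of such transitions are one-dimensional. The Motzkin
chain \cite{BCMNS} and its colored version \cite{MS} have area-weighted
deformations \cite{ZAK}, and so does the closely related Fredkin chain
\cite{SUZ}. In the colored models the entanglement entropy is bounded for weights
less than one and extensive for weights greater than one. Zhang, Ahmadain, and
Klich conjectured that the Motzkin chain is gapped in the first regime. This was
proved by Andrei, Lemm, and Movassagh for one color \cite{ALM}, and recently by
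Wang and Lemm for any number of colors \cite{WL}. Both proofs rest on recursions,
in the length of the chain, for the norms of the ground states.

Zhang and Klich constructed two-dimensional analogues by coupling arrays of
colored Fredkin chains, either through a lozenge tiling \cite{ZKloz} or through
the ice rule \cite{ZKsix}. The ground states are superpositions of colored
surfaces weighted by their volume. They found an area law for $q<1$, an entropy of
order $L\log L$ at $q=1$, and a volume law for $q>1$. For the six-vertex model they
also showed that the gap closes when $q>1$. Correlations in these states were
studied in \cite{MZ}. We are not aware of a previous uniform lower bound for the
gap of either model.

With one color, the Hamiltonians are equivalent to generators of reversible
Markov chains on surfaces, in which a cube can be added or removed only if certain
neighboring cubes are missing. Gaps for kinetically constrained chains are known
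for product measures and for high temperature Gibbs measures \cite{CMRT,CMRT2}.
A gap is also known for the unconstrained dynamics of volume-weighted plane
partitions \cite{CMT}, where the equilibrium fluctuations are confined to a
corner. These results do not apply here. For $q$ close to one the surface
fluctuates everywhere and rarely touches the floor, and one has to exclude layering
transitions, at which phases of different heights would coexist.

In this work we prove that both models are gapped for every $q<1$ and any number
of colors. For two or more colors we also show that they are gapless for every
$q\geq1$, including the critical point. This determines the gapped phase of the
colored models. All statements refer to the space of surfaces above the floor,
which is the space on which the ground state is unique; see Remark
\ref{rem:sectors}. The rate at which the gap closes as $q\uparrow1$ remains open,
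and we do not treat the nineteen-vertex model of \cite{ZKsix}.

\section{Definition of the Models and Main Results}\label{sec:model}

\subsection{The lozenge and six-vertex models}
We treat the six-vertex model ($m=2$) and the lozenge model ($m=3$) together. Let
\[
\begin{array}{lll}
m=2:& S=\{\pm e_1,\pm e_2\},& W=\{(2,0),(0,2)\},\\
m=3:& S=\{e_1,e_2,-e_1-e_2\},& W=\{(1,-1),(2,1),(1,2)\},
\end{array}
\]
and let $\Gamma\subset\bZ^2$ be the lattice generated by $W$. Joining $x$ to $x+v$
for $v\in S$ makes $\bZ^2$ the square or the triangular lattice. Distances are
measured in the maximum norm $|\cdot|$. We write $B_n=\{x:|x|\leq n\}$ and
$\partial B_n=\{x:|x|=n\}$. The least number $N(x)$ of elements of $S$ with sum $x$
satisfies $|x|\leq N(x)\leq3|x|$.

A \emph{surface} is a function $h:\bZ^2\to\bZ$ with
\[
h(x)\equiv x_1+x_2 \pmod m,\qquad h(x+v)\leq h(x)+1\quad(v\in S).
\]
Surfaces are closed under pointwise minimum $\wedge$ and maximum $\vee$, and satisfy
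$h(y)\leq h(x)+N(y-x)$. Since $h(x+v)-h(x)\in\{1,1-m\}$,
\begin{equation}\label{count}
\text{at most $2^{|X|}$ surfaces agree with a given one outside a finite set $X$.}
\end{equation}
A \emph{cube} over $x$ at level $k$ is a pair $c=(x,k)$ with $k\equiv x_1+x_2\pmod m$.
It is \emph{present} in $h$ if $h(x)>k$, and \emph{absent} otherwise. The relations
$(x,k)<(x+v,k+1)$, $v\in S$, generate a partial order, and every cube below a present
cube is present. To \emph{cut} $h$ at $c=(x,k)$ is to remove all cubes $c'\geq c$,
that is, to replace $h$ by $h\wedge(k+N(\cdot-x))$. We write $c+\zeta=(x+\zeta,k)$
for $\zeta\in\Gamma$.

The \emph{floor} is the surface $h_0(x)=\min_{y\in\Gamma}N(x-y)\in\{0,1,2\}$. The
cubes $(y,0)$, $y\in\Gamma$, are the \emph{bottom cubes}. They are the minimal cubes
absent from $h_0$, and every cube absent from $h_0$ is equal to or above a bottom
cube whose site is within distance $2$. For finite $\Lambda\subset\bZ^2$ let
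\[
\Omega_\Lambda=\{h: h\geq h_0,\ h=h_0\text{ outside }\Lambda\},\qquad
V(h)=\frac1m\sum_x(h(x)-h_0(x)).
\]

The spins live on slices of the surface. For $v,v'\in S$ with $\zeta=v-v'\in W$, a
\emph{slice} is a set of cubes forming a coset of the group generated by $(v,1)$ and
$(v',1)$. Each cube lies in $m$ slices. Draw the two generators as $(1,1)$ and
$(-1,1)$, and the cubes as diamonds, so that $c\pm\zeta$ are the horizontal neighbors
of $c$. The present cubes then fill the region under a path with steps $\up$ and
$\dn$. For $h_0$ this path is a zigzag. In each slice we fix a finite interval whose
endpoints are minima of the zigzag, and which contains every step that depends on
$h\in\Omega_\Lambda$ together with its two neighbors. All but finitely many of these
intervals are taken empty. On each interval the path is a Dyck path, so its steps are
matched into \emph{pairs} like parentheses. A pair of adjacent steps is a
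\emph{peak}. The Hilbert space $\cH_\Lambda$ has an orthonormal basis labeled by a
surface $h\in\Omega_\Lambda$ and an arbitrary coloring of these steps with $s\geq1$
colors.

Suppose $h^+,h^-\in\Omega_\Lambda$ differ only in that one cube $c$ is present in
$h^+$ and absent in $h^-$. A \emph{move} between them is a choice, for each
$\zeta\in W$, of an absent cube among $c\pm\zeta$. There may be no such choice. In each
slice through $c$ the move acts on three steps, with colors $i,j,k$, by
\[
\up^i\up^j\dn^k\longleftrightarrow\up^j\dn^k\up^i
\qquad\text{or}\qquad
\up^j\dn^k\dn^i\longleftrightarrow\dn^i\up^j\dn^k,
\]
according to whether the left or the right neighbor was chosen. A move thus identifies
the pairs of $h^+$ with those of $h^-$, and colorings $\chi$ of $h^+$ with colorings of
$h^-$. For $q>0$ and a unit vector $\Phi\in\bC^s\otimes\bC^s$, the Hamiltonian is
\begin{equation}\label{ham}
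H^\Lambda=\sum_{\text{moves}}\sum_\chi\ketbra{\phi}+\sum_{\text{peaks }\pi}P_\pi,
\qquad
\phi=\frac{\ket{h^+,\chi}-q\ket{h^-,\chi}}{\sqrt{1+q^2}},
\end{equation}
where $P_\pi=1-\ketbra{\Phi}$ acts on the two colors of the pair $\pi$. In terms of the
steps, this is a sum of finite-range interactions.

For $m=2$ the slices are the rows and columns of a six-vertex configuration, and
$h_0(x)=(x_1\bmod2)+(x_2\bmod 2)$. With $s=2$ and $\Phi$ a positive combination of
$\ket{11}$ and $\ket{22}$, we recover the coupled Fredkin chains of \cite{ZKsix}. For
$m=3$ the surfaces are lozenge tilings and $h_0$ is the rhombille tiling. With
$\Phi=s^{-1/2}\sum_i\ket{ii}$ we recover the model of \cite{ZKloz}, where our $q$ is
called $q^3$ and the color term is normalized differently. Neither difference affects
the theorems below. The remaining terms in \cite{ZKloz,ZKsix}, which enforce the local
rules and the boundary conditions, vanish on $\cH_\Lambda$.

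We will repeatedly use the following observation.
\begin{lemma}\label{lem:cut}
Let $h\in\Omega_\Lambda$ and let $c$ be absent from $h_0$. If, for each $\zeta\in W$, one
of $c\pm\zeta$ is absent from $h$, then the cut at $c$ is a sequence of moves, each of
which removes a cube.
\end{lemma}
\begin{proof}
Take a present cube $c'\geq c$ of maximal level. Since $c'\pm\zeta\geq c\pm\zeta$, the
required neighbors of $c'$ are absent, so a move removes $c'$. Repeat.
\end{proof}

The linear function
\begin{equation}\label{ell}
\ell(x)=2x_1+x_2\quad\text{satisfies}\quad \ell(\zeta)\geq|\zeta|\quad\text{for all }\zeta\in W.
\end{equation}
Cutting at the bottom cubes in decreasing order of $\ell$ therefore connects every
$h\in\Omega_\Lambda$ to $h_0$, all of whose pairs are peaks. It follows that
$\ker H^\Lambda$ is spanned by
\[
\Psi^\Lambda=\sum_{h\in\Omega_\Lambda}q^{V(h)}\ket{h}\otimes\bigotimes_{\text{pairs of }h}\Phi .
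\]
The spectral gap $\gamma(\Lambda)$ is the smallest positive eigenvalue of $H^\Lambda$.
We denote by $\mu=\mu_\Lambda$ the distribution of the surface in the ground state, so
that $\mu(h)$ is proportional to $q^{2V(h)}$.

\subsection{Summary of Results}
We begin with an upper bound. For $\Lambda$ meeting $\Gamma$, let $p_\Lambda$ be the
expected fraction, under $\mu$, of the sites of $\Lambda\cap\Gamma$ at which $h=0$.

\begin{theorem}[Upper Bound]\label{thm:upper}
For $m\in\{2,3\}$, $s\geq2$, and $q>0$,
\[
\gamma(\Lambda)\leq\frac{8p_\Lambda}{1-p_\Lambda}.
\]
If $q\geq1$, then $p_{B_n}\to0$, and hence $\gamma(B_n)\to0$, as $n\to\infty$.
\end{theorem}

For the lower bound we need the boundary of $\Lambda$ to be one-dimensional. We call
$\Lambda$ \emph{$K$-regular} if, for all $n,t\geq1$, every translate of $B_n$ contains at
most $Knt$ sites of $\Lambda$ within distance $t$ of $\Lambda^c$. The lattice points of
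a convex set have this property with an absolute constant $K$. Modifying such a set
within a fixed distance of its boundary only changes the constant. This covers the
squares of \cite{ZKsix} and the discs of \cite{ZKloz}.

\begin{theorem}[Existence of a Spectral Gap]\label{thm:gap}
For every $q\in(0,1)$ and $K<\infty$ there is $\gamma_0>0$ such that
$\gamma(\Lambda)\geq\gamma_0$ for $m\in\{2,3\}$, all $K$-regular $\Lambda$, all
$s\geq1$, and all $\Phi$.
\end{theorem}

\begin{corollary}
For either model with $s\geq2$ colors, $\liminf_{n}\gamma(B_n)>0$ if and only if $q<1$.
\end{corollary}

\subsection{About the Proofs}
Theorem \ref{thm:gap} is proved first for one color, in Section \ref{sec:one}. There we
compare $H^\Lambda$ with an auxiliary Hamiltonian on large blocks, to which the
criterion of Section \ref{sec:method} applies. The estimate that allows us to reach
every $q<1$ is Lemma \ref{lem:disagree}, which bounds the distance over which boundary
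conditions are felt. In Section \ref{sec:colors} we deduce the result for $s$ colors
from the result for one color. Theorem \ref{thm:upper} follows from a trial state, given
in Section \ref{sec:upper}. One step in the proof of Lemma \ref{lem:disagree} is not
quantitative, so we do not obtain a value for $\gamma_0$.

\begin{remark}\label{rem:sectors}
The space $\cH_\Lambda$ is an invariant subspace of the full spin space used in
\cite{ZKloz,ZKsix}, and the ground state is not unique on the full space. Indeed, delete
one maximal cube of the floor far from the boundary. No sequence of moves refills this
hole or removes another cube of the floor, so the boundary terms never detect it, and the
resulting sector contains a state of zero energy. We make no statement about such sectors.
\end{remark}

\section{Method for Proving Lower Bounds for the Spectral Gap}\label{sec:method}

In Sections \ref{sec:method}--\ref{sec:colors} and the Appendix, $q<1$ and $K$ are fixed.
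The letters $C$ and $\kappa$ denote positive constants that depend only on $q$ and $K$
and may change from line to line.

\subsection{A Criterion in Terms of Pairs of Interactions}
We use the following form of the argument of Fannes, Nachtergaele, and Werner \cite{FNW}.

\begin{theorem}\label{thm:criterion}
Let $H=\sum_iH_i$ be a finite sum of non-negative matrices with $H_i^2\geq H_i$. Suppose
that each $H_i$ commutes with all but at most $\Delta$ of the others, and that
$H_iH_j+H_jH_i\geq-\eta(H_i+H_j)$ whenever $H_i$ and $H_j$ do not commute. Then every
positive eigenvalue of $H$ is at least $1-\Delta\eta$.
\end{theorem}

Indeed, products of commuting terms are non-negative, so $H^2\geq(1-\Delta\eta)H$. The
hypothesis on pairs will be checked in two ways. If $H_i=L_i^*L_i$, it holds with
$\eta=\|L_iL_j^*\|$, by the Cauchy--Schwarz inequality. If $H_i=1-E_i$ for orthogonal
projections $E_i$, it holds with $\eta=\|E_iE_j-E_i\wedge E_j\|$, where $E_i\wedge E_j$
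projects onto the intersection of the ranges \cite[Lemma 6.3]{FNW}.

\subsection{Estimates for the Ground State}
Let $h_1=h_0(\cdot-e_1)+1$, a surface with $h_0\leq h_1\leq h_0+m$. We call a cube
\emph{soft} if it is present in $h_1$ and absent in $h_0$. All bottom cubes are soft, and
there is at most one soft cube over each site.

Let $h_0\leq a\leq b$ be surfaces such that $a$ and $b$ differ at finitely many sites,
called \emph{free}. For $\omega\in[1/4,1]$, let $\nu^\omega_{[a,b]}$ be the probability
measure on the surfaces $a\leq h\leq b$ with the following weights: a cube whose state is
not fixed contributes a factor $q^2$ when present and, if it is soft, a factor $\omega$
when absent. The measure $\mu$ is of this form with $\omega=1$; other values of $\omega$ are
needed only in the Appendix. Conditioning on the states of some cubes gives another
measure of this form. By the inequalities of Fortuin, Kasteleyn, and Ginibre \cite{FKG}
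and Holley \cite{Hol} on finite distributive lattices, increasing functions are positively
correlated (FKG), and the measure is stochastically increasing in $a$, $b$, and $q$ and
decreasing in $\omega$.

A site $x$ is \emph{$\lambda$-low} for $\nu^\omega_{[a,b]}$ if
\[
a(y)\leq h_0(y)+\lambda+|y-x|/4\qquad\text{for $y=x$ and for all free $y$.}
\]
For $\mu$, every site is $0$-low. A site $x\in\Gamma$ is \emph{$r$-loose} in $h$ if it is
reached by the following procedure. Start with the zeros of $h$ in $\Gamma\cap(x+B_r)$, and
repeatedly adjoin a site $y\in\Gamma\cap(x+B_r)$ such that, for each $\zeta\in W$, one of
$y\pm\zeta$ has already been reached. This is a decreasing event that depends only on $h$ in
$x+B_r$. By Lemma \ref{lem:cut}, the successive cuts at the cubes $(y,0)$ consist of moves,
and they produce a zero at $x$.

\begin{lemma}\label{lem:heights}
There are $C,\kappa,\delta>0$, depending only on $q$, such that the following hold for
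every $\nu=\nu^\omega_{[a,b]}$.
\begin{enumerate}
\item[(i)] If $x$ is $\lambda$-low, then $\nu(h(x)\geq\lambda+t)\leq Ce^{-\kappa t^3}$ for $t\geq0$.
\item[(ii)] If $x\in\Gamma$ is $0$-low, then $h(x)=0$ with probability at least $\delta$,
conditionally on any state of the other bottom cubes.
\item[(iii)] If $x\in\Gamma$ and all sites of $x+B_r$ are $0$-low, then $x$ is $r$-loose with
probability at least $1-Ce^{-\kappa\sqrt r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Increasing $\lambda$ by at most $3$, we may take it to be an integer and drop $h_0$ from
the hypothesis. Suppose $h(x)\geq\lambda+t$ with $t\geq12$, so that $x$ is free. Let $y$
maximize $h(y)-|y-x|/2$ over the free sites, and put $n=h(y)-\lambda\geq t+|y-x|/2$. Let $j$
be the least multiple of $m$ in $[n/4,n/2]$. Then $h(y)-j\geq\lambda+n/2\geq a(y)$, so the cut
at $(y,h(y)-j)$ stays above $a$ and changes only free sites. A site $y'$ that is changed
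satisfies
\[
h(y)-j+|y'-y|<h(y')\leq h(y)+|y'-y|/2,
\]
and thus $|y'-y|<n$. Every site within distance $j/12$ of $y$ is lowered by at least $j/2$, so
at least $\kappa n^3$ cubes are removed. By \eqref{count} and $\omega\geq1/4$, the surfaces
with given $y$ and $n$ have probability at most $8^{|B_n|}q^{2\kappa n^3}$. Summing over
$n\geq t$ and $|y-x|\leq2n$ gives (i).

(ii) The lower surface $a'$ of the conditioned measure satisfies $a'(x)=0$ and
$a'\leq a\vee(h_0+m)$. If a cube $(y,k)\geq(x,0)$ is present, then $|y-x|\leq k$, and $y$ is
free and $(m+k/4)$-low. By (i) there is a $k$, depending only on $q$, such that with
probability at least $1/2$ no such cube at level $k$ is present. In that case the cut at
$(x,0)$ changes only $x+B_k$. So (ii) holds with $\delta=\frac12 8^{-|B_k|}$.

(iii) This is the droplet argument of bootstrap percolation \cite{AL}. By (ii) we may assume
that the zeros are independent with density $\delta$. The edges $\pm\zeta$ make $\Gamma$ a
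square or a triangular lattice. Let $\Pi_k$ be, respectively, the square or the hexagon of
radius $k\geq1$ around some site. Suppose that $\Pi_k$ has been reached and that each side of
$\Pi_{k+1}$ has a zero other than its corners. Then the sides are reached one site at a time,
and after them the corners. A side has at least $k$ sites other than its corners. Hence the
zeros in $\Pi_{\lfloor\sqrt r\rfloor}$ suffice to reach all of it with probability at least
$\delta^9\prod_{k\geq1}(1-(1-\delta)^k)^6>0$. There are $\kappa r$ disjoint such polygons
centered in $x+B_{r/10}$. Except with probability $e^{-\kappa r}+Cr^2(1-\delta)^{\sqrt r}$,
one of them is reached and every lattice segment of $\lfloor\sqrt r\rfloor$ sites in $x+B_r$
contains a zero. That polygon then grows until it contains $x$, without leaving $x+B_r$.
\end{proof}

For a multiple $t\geq0$ of $m$, let $\nu^\omega_{n,t}$ be the measure of the above form on all
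surfaces $h\geq h_0$ that equal $h_0+t$ outside $B_n$. Let $t_n$ be the largest multiple of $m$
not exceeding $n/4$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:disagree}
Let $h$ and $h'$ be independent, with laws $\nu^1_{4n,t_n}$ and $\nu^1_{4n,0}$. The probability
that a path in $\{x:h(x)>h'(x)\}$ joins $B_2$ to $\partial B_n$ is at most
$C\exp(-\kappa n^{1/10})$.
\end{lemma}

\subsection{Choosing Volumes}\label{sec:volumes}
Two geometric points need attention. First, the projections associated with overlapping
volumes $A$ and $A'$ can be controlled only if $A\setminus A'$ is far from $A'\setminus A$. This
fails for squares whose boundaries cross, so we cut notches at the crossings. Second, a large
plateau cannot be eroded from a flat side, but only from a corner. We select a corner by
maximizing $\ell$. Volumes shaped so that a linear function has its maximum at a single corner
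were used for gap estimates in \cite{BNY}, and the passage to blocks with an oriented constraint
is as in \cite{CMRT}.

Let $R$ be a large multiple of $6000$, and put
\[
M=\lceil(\log R)^{2/5}\rceil,\qquad r=\lceil R^{1/10}\rceil,\qquad u=R/1000 .
\]
The choice of $M$ ensures that $e^{CM^2}=R^{o(1)}$ while $R^2e^{-\kappa M^3}=o(1)$. Here and below,
$o(1)$ refers to $R\to\infty$ and is uniform in the $K$-regular set $\Lambda$.

The \emph{blocks} are the sets $Q_z=Rz+[-R/2,R/2)^2$, $z\in\bZ^2$. The \emph{grid} consists of the
sites of $\Gamma$ with at least one coordinate within distance $1$ of $R\bZ$. A block is \emph{good}
if $h\leq M$ on it and all of its grid sites are $r$-loose. Its \emph{rank} is
\[
\sigma_z(h)=\begin{cases}0&\text{if $Q_z$ is good,}\\
\lceil\max_{Q_z}h/u\rceil\geq1&\text{otherwise.}\end{cases}
\]
The rank is increasing in $h$ and depends only on the sites within distance $r$ of $Q_z$.

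Let $A_0$ be obtained from $B_{3R/4}$ by deleting the squares $y+B_{R/16}$, where $y$ runs over the
points of $\partial B_{3R/4}$ whose coordinates are both odd multiples of $R/4$. Put
$A_z=Rz+A_0\supset Q_z$. If $|z-z'|\geq2$, then $\dist(A_z,A_{z'})\geq R/2$. Moreover,
\begin{equation}\label{notch}
\dist(A_z\setminus A_{z'},A_{z'}\setminus A_z)\geq R/16\qquad\text{if }|z-z'|=1.
\end{equation}
To check this, take $z=0$ and measure in units of $R/4$. For $z'=e_1$ the two sets lie in
$\{x_1\leq5/4\}$ and $\{x_1\geq11/4\}$. For $z'=e_1+e_2$, a point of the first set at distance less
than $1/4$ from the second would lie in one of the notches at $(3,1)$ and $(1,3)$. The other cases
follow by symmetry.

\section{Existence of a Spectral Gap for One Color}\label{sec:one}

For $f:\Omega_\Lambda\to\bC$ let
\[
\cE(f)=\sum_{\text{moves}}\mu(h^+)|f(h^+)-f(h^-)|^2 .
\]
If $s=1$ and $\psi=\sum_h\sqrt{\mu(h)}f(h)\ket h$, then
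$\langle\psi,H^\Lambda\psi\rangle=\cE(f)/(1+q^2)$. Theorem \ref{thm:gap} for one color is therefore
the following statement.

\begin{theorem}[Existence of a Spectral Gap for $s=1$]\label{thm:one}
For all $K$-regular $\Lambda$ and all $f$, $\Var_\mu(f)\leq C\cE(f)$.
\end{theorem}

We define two families of operators on $L^2(\mu)$. The first equilibrates regions of good blocks, and
the second lowers the rank at a corner of a region of bad blocks. We then apply Theorem
\ref{thm:criterion} to both families together.

\medskip\noindent
\textbf{Paths of Moves:}
For $z\in\bZ^2$ and an integer $j\geq0$, put $\lambda=u\max(j-2,0)$. Let $U_{z,j}$ be the set of cubes
$c$ with $c\geq(x,\lambda)$ for some $x\in\Gamma\cap(Rz+B_{4R/5})$, and let
\[
\cA_{z,j}=\{h\in\Omega_\Lambda:\ \sigma_{z+y}(h)\leq\max(0,j-\ell(y))\text{ for all }|y|\leq10\}.
\]

\begin{lemma}\label{lem:paths}
If $h\in\cA_{z,j}$, then $h\leq\lambda+32u$ on $Rz+B_{10R}$, and the present cubes of $U_{z,j}$ lie over
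$Rz+B_{5R/6}$. Two surfaces in $\cA_{z,j}$ that have the same cubes outside $U_{z,j}$ are connected by
moves over $Rz+B_{9R}$.
\end{lemma}

\begin{proof}
Take $z=0$. The height bound follows from $|\ell(y)|\leq30$ and $M\leq u$. A present cube above
$(x,\lambda)$ is joined to it by a chain of present cubes, in which each step raises the level by one and
moves the site by distance one. For $x\in B_{9R}$ such a chain has fewer than $32u<R/30$ steps. This
locates the present cubes of $U_{0,j}$, as well as all cubes removed below.

Let $X$ be the set of sites of $\Gamma$ of the form $x'+x''$, where $x'\in B_{4R/5}$ and $x''$ is a sum of
elements of $W$. Consider $x\in X$ with $8R\leq|x|\leq8R+1$. It is a grid site. By \eqref{ell},
$\ell(x)\geq\frac{36}5R-\frac{12}5R$, so its block $Q_y$ has $\ell(y)\geq\frac{24}5-\frac32>2$. If $j\geq3$,
it follows that $(x,\lambda)$ is absent. If $j\leq2$, then $\lambda=0$ and $Q_y$ is good. In that case $x$ is
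$r$-loose, and we remove $(x,0)$ by cuts at bottom cubes over $x+B_r$.

Having done this for all such $x$, we cut at $(x,\lambda)$ for the sites $x\in X$ with $|x|<8R$, in
decreasing order of $\ell$. At each stage the cubes $(x+\zeta,\lambda)$, $\zeta\in W$, are already absent, so
Lemma \ref{lem:cut} applies. The two given surfaces agree outside $B_{5R/6}$, so we may use the same cuts for
both. These cuts remove all of $U_{0,j}$, and therefore lead to the same surface.
\end{proof}

\noindent
\textbf{Operators on Good Regions:}
Let $T_z$ be the indicator function of the event that $\sigma_{z'}=0$ for all $|z'-z|\leq10$. On this event,
let $E_z$ be the expectation under $\mu(\cdot\mid T_z=1)$ conditional on the surface outside $A_z$. Then
\[
L_z=T_z(1-E_z)
\]
is an orthogonal projection. It commutes with every function of the ranks, because the ranks of the blocks
not involved in $T_z$ do not depend on the surface in $A_z$.

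The product $L_zL_{z'}$ vanishes outside the event $T_zT_{z'}=1$. Condition on this event and on the surface
outside $A_z\cup A_{z'}$. If $|z-z'|\geq2$, no condition involves both $A_z$ and $A_{z'}$, so the surfaces in
these sets are independent, and $L_z$ commutes with $L_{z'}$.

Now fix $z,z'$ with $|z-z'|=1$, and put
\[
d(x)=\dist(x,A_{z'}\setminus A_z),\qquad Y=A_z\cap\Lambda,\qquad Y_j=\{x\in Y:d(x)>j\}.
\]
For a surface $h_0\leq\xi\leq M$, let $\nu_j^\xi$ be the measure with $\omega=1$ on the surfaces
$h_0\leq h\leq M$ that equal $\xi$ outside $Y_j$. Lemma \ref{lem:disagree} gives no information near the
boundary of $Y$. As in \cite{MOS}, we compensate for this by using that the boundary is one-dimensional.

\begin{lemma}\label{lem:mixing}
Suppose $\xi=\xi'$ on $\{d>5r\}\setminus Y$. For large $R$, the marginals of $\nu_{5r}^\xi$ and
$\nu_{5r}^{\xi'}$ on $\{d\geq R/16\}$ are at total variation distance at most $2\exp(-R^{1/3})$.
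\end{lemma}

\begin{proof}
Comparing both surfaces with $\xi\vee\xi'$, it suffices to prove the bound $\exp(-R^{1/3})$ for $\xi\geq\xi'$.

We use the disagreement coupling of \cite{vdB,She}. Let $h,h'$ be independent with laws
$\nu_j^\xi,\nu_j^{\xi'}$. The difference $h-h'$ is a multiple of $m$ and changes by at most $m$ along an edge,
so it has constant sign on each component of $\{h\neq h'\}$. Let $X$ be the union of the components that meet
$Y_j^c$. Then $X$ is the set of sites joined to $Y_j^c$ within $\{h>h'\}$. Exchanging $h$ and $h'$ on all other
components preserves their joint law. Hence the surface $h''$ that equals $h'$ on $X$ and $h$ elsewhere has law
$\nu_j^{\xi'}$. It satisfies $h''\leq h$, with equality off $X$.

Next we choose the curves on which to attempt the coupling. Let $\varrho(x)=\dist(x,Y^c)$ and
$\vartheta(t)=C\exp(-\kappa t^{1/10})$. By regularity, at most $CRt$ sites of $Y$ have $\varrho\leq t$. The
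quantities
\[
n_j=\#\{x\in Y:|d(x)-j|\leq M,\ \varrho(x)\leq31M\},\qquad
n_j'=\sum_{x\in Y:\,d(x)=j}\vartheta(\varrho(x))
\]
therefore satisfy $\sum_jn_j\leq CRM^2$ and $\sum_jn_j'\leq CR$. So at least half of the integers $j\in(5r,R/16)$
have $n_j\leq CM^2$ and $n_j'\leq C$. Put $j_0=5r$, and choose among these integers $j_1<\dots<j_I$ with
$j_{i+1}-j_i\geq\sqrt R$ and $I\geq\kappa\sqrt R$.

Let $j=j_i$ and $j'=j_{i+1}$, and suppose that $\xi\geq\xi'$ agree on $\{d>j\}\setminus Y$. We claim that
\begin{equation}\label{success}
\bP(X\cap\{d=j'\}=\emptyset)\geq e^{-CM^2}.
\end{equation}
Only sites of $Y$ can lie in this intersection. Let $Z$ be the set of $x\in Y$ with $d(x)=j'$ and
$\varrho(x)\leq30M$. The lowest surface for $\nu_j^\xi$ is
\begin{equation}\label{lowest}
a(x)=h_0(x)\vee\max_{y\notin Y_j}\big(\xi(y)-N(y-x)\big),
\end{equation}
and only sites $y$ with $|y-x|\leq M$ matter here. So on $Z$ it coincides with the lowest surface for
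$\nu_j^{\xi'}$, and $h=a$ on $Z$ implies $X\cap Z=\emptyset$. The cuts at $(x,a(x))$, $x\in Z$, do not decrease
the weight and change only sites counted in $n_{j'}$. By \eqref{count}, $h=a$ on $Z$ with probability at least
$2^{-n_{j'}}$.

For any other $x\in Y$ with $d(x)=j'$, put $t=\min(\varrho(x),\sqrt R)$ and $n=\lfloor t/5\rfloor$. Then
$t_n\geq M$, and $Y_j$ contains a box $x'+B_{4n}$ with $x'\in\Gamma$ and $|x'-x|\leq1$. Condition on both surfaces
outside this box, and translate $x'$ to the origin. In the box, $h$ is dominated by $\nu^1_{4n,t_n}$, while $h'$
dominates $\nu^1_{4n,0}$ conditioned on $h'\leq M$. The last event has probability at least $1/2$ by Lemma
\ref{lem:heights}(i). Lemma \ref{lem:disagree} thus gives $\bP(x\in X)\leq\vartheta(t)\leq1/2$, for a suitable
choice of the constants in $\vartheta$.

The events $\{h=a\text{ on }Z\}$ and $\{x\notin X\}$ are decreasing in $h$ and increasing in $h'$. By FKG, their
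intersection has probability at least $2^{-n_{j'}}\exp(-2n'_{j'}-2|Y|\vartheta(\sqrt R))$. This proves
\eqref{success}.

Finally, we keep $h$ and $h''$ outside $Y_{j'}$, use them as the new $\xi$ and $\xi'$, and repeat with $i+1$ in
place of $i$. This preserves both marginals. Once the surfaces agree on $\{d=j'\}$, their conditional laws in
$Y_{j'}$ coincide, and we take them to be equal there. The probability that all attempts fail is at most
$(1-e^{-CM^2})^I\leq\exp(-R^{1/3})$.
\end{proof}

\begin{lemma}\label{lem:angle}
If $|z-z'|=1$, then $L_zL_{z'}+L_{z'}L_z\geq-o(1)(L_z+L_{z'})$.
\end{lemma}

\begin{proof}
Condition on $T_zT_{z'}=1$ and on the surface outside $A_z\cup A_{z'}$, and let $E$ be the resulting expectation.
Let $\tau,\tau'$ be two surfaces compatible with this conditioning. We show that the measures defining $E_z$ at
$\tau$ and at $\tau'$ have marginals on $A_z\setminus A_{z'}$ at total variation distance at most $\eta=o(1)$.

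Taking the minimum with the largest surface bounded by $M$ changes nothing near $A_z\cup A_{z'}$, so we may assume
$\tau,\tau'\leq M$. The first measure is then $\nu^\tau_{-1}(\cdot\mid G)$, where $G$ is the event that all grid
sites within distance $r$ of $A_z$ are $r$-loose. The grid leaves $A_z$ near the four points
$Rz\pm\frac34Re_i$, each of which has $d\leq1$ or $d\geq R/4$. Write $G=G_0\cap G_1\cap G_2$. Here $G_1$ and $G_2$
concern the grid sites within distance $3r$ of the points of the first and second kind, respectively, and $G_0$
concerns the rest. Then $G_1$ depends only on $\{d\leq5r\}$, and $G_2$ depends only on at most four squares of
radius $4r$ in $\{d\geq R/5\}$.

The event $G_0$ involves only sites at distance at least $r\geq5M$ from $A_z^c$. These are $0$-low by
\eqref{lowest}, so $\nu^\tau_{-1}(G_0)=1-o(1)$ by Lemma \ref{lem:heights}(iii). By FKG the same holds conditionally
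on $G_1\cap G_2$. We may therefore drop $G_0$ at a cost $o(1)$. Conditioning further on the surface in
$\{d\leq5r\}$ exhibits the measure as a mixture of measures $\nu_{5r}^\xi(\cdot\mid G_2)$, with $\xi=\tau$ on
$\{d>5r\}\setminus Y$. The same is true for $\tau'$, which agrees with $\tau$ on that set.

By \eqref{lowest}, the lowest surface $a$ for $\nu_{5r}^\xi$ is at most $\tau$ on the squares that determine $G_2$.
Since $\tau\in G_2$ and $G_2$ is decreasing, $G_2$ occurs whenever $h=a$ on these squares. Cutting as in the previous
proof gives $\nu_{5r}^\xi(G_2)\geq2^{-Cr^2}$. Lemma \ref{lem:mixing} and \eqref{notch} now yield
$\eta\leq o(1)+2^{Cr^2}\exp(-R^{1/3})=o(1)$.

Under the conditioning, $E_{z'}f$ depends only on the surface in $A_z\setminus A_{z'}$. So $E_{z'}E_zE_{z'}$
multiplies the oscillation $\max f-\min f$ of a real function by at most $\eta$. Applied to its eigenfunctions, this
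gives
\[
\|E_zE_{z'}-E\|^2=\|E_{z'}E_zE_{z'}-E\|\leq\eta .
\]
In particular $E=E_z\wedge E_{z'}$, and the claim follows from the discussion after Theorem \ref{thm:criterion}.
\end{proof}

\noindent
\textbf{Operators at Corners:}
We call $z$ a \emph{corner} of $h$ if $\sigma_z\geq1$ and $z$ maximizes $\sigma_{z'}+\ell(z')$ among the $z'$ with
$|z'-z|\leq10$ and $\sigma_{z'}\geq1$. Ties are broken by the lexicographic order on $\bZ^2$. Distinct corners are at
distance greater than $10$, and a surface with a block that is not good has a corner.

Let $z$ be a corner of $h$ and $j=\sigma_z(h)$, so that $h\in\cA_{z,j}$. Define
\[
\cK=\cK_z(h)=\{h'\in\Omega_\Lambda:\ h'\text{ has the same cubes as $h$ outside }U_{z,j},\
\sigma_y(h')\leq\sigma_y(h)\text{ for all }y\}\subset\cA_{z,j}.
\]
By Lemma \ref{lem:paths}, each $h'\in\cK$ equals $h$ outside $Rz+B_{5R/6}$ and satisfies $h'\geq h-32u$. So only the
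nine ranks $(\sigma_y)_{|y-z|\leq1}$, which we call the \emph{pattern} at $z$, vary on $\cK$, and the pattern takes at
most $34^9$ values. We claim that
\begin{equation}\label{rare}
\mu(\sigma_z=j\mid\cK)=o(1).
\end{equation}
Let $\nu$ be $\mu$ conditioned to agree with $h$ on the cubes outside $U_{z,j}$ and on the sites outside
$Rz+B_{5R/6}$. For $\nu$, the event $\cK$ is decreasing, so by FKG it suffices to bound $\nu(\sigma_z\geq j)$. The
lowest surface for $\nu$ is at most $h_0+\lambda$ on $Rz+B_{4R/5-2}$, and at most $\lambda+32u$ at all free sites.
Since $128u<R/4$, all sites within distance $r$ of $Q_z$ are $\lambda$-low. By Lemma \ref{lem:heights}(i), with
probability $1-o(1)$ the surface is at most $\lambda+M$ on $Q_z$. For $j\geq3$ this implies $\sigma_z<j$. For $j\leq2$
we have $\lambda=0$, and Lemma \ref{lem:heights}(iii) shows that $Q_z$ is good with probability $1-o(1)$. This proves
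\eqref{rare}.

Among the patterns with $\sigma_z<j$, let $\beta_z(h)$ be the most probable one under $\mu(\cdot\mid\cK)$, with ties
broken by a fixed rule. Its probability is at least $\frac12 34^{-9}$. For a triple $i=(z,\alpha,\beta)$, let $T_i$
be the indicator function of the event that $z$ is a corner, the pattern at $z$ is $\alpha$, and $\beta_z(h)=\beta$.
We keep only the triples with $T_i\neq0$, and define
\[
(J_if)(h)=T_i(h)\,\mu\big(f\mid\cK_z(h),\ \text{the pattern at $z$ is }\beta\big),\qquad L_i=T_i-J_i .
\]
The sets $\cK_z(h)$ with $T_i(h)=1$ are pairwise equal or disjoint. So Jensen's inequality and \eqref{rare} give
\begin{equation}\label{Jsmall}
\|J_i\|^2\leq\max_{\cK}\frac{\mu(\text{pattern }\alpha\mid\cK)}{\mu(\text{pattern }\beta\mid\cK)}=o(1).
\end{equation}
Since $\beta\neq\alpha$, we have $J_iT_i=0$, and hence $L_iL_i^*=T_i+J_iJ_i^*\geq T_i$. As $L_i=T_iL_i$, it follows that
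$(L_i^*L_i)^2\geq L_i^*L_i$.

\medskip\noindent
\textbf{Combining the Bounds:}
We index the operator $L_z$ by $i=(z,0,0)$, where $0$ is the zero pattern, and apply Theorem \ref{thm:criterion} to the
operators $H_i=L_i^*L_i$ of both families. Pairs from the first family were treated above. Let $i=(z,\alpha,\beta)$ and
$i'=(z',\alpha',\beta')$ be distinct, with at least one from the second family.

If $T_iT_{i'}=0$, then every nonzero term in $L_iL_{i'}^*$ contains a factor $J_i$ or $J_{i'}^*$, and
$\|L_iL_{i'}^*\|=o(1)$ by \eqref{Jsmall}. This applies whenever $|z-z'|\leq10$.

Suppose $|z-z'|>10$. Outside the nine blocks around $z$, the function $T_i$ imposes only an upper bound on each rank
within distance $10$. If $\alpha'$ violates one of these bounds, or $\alpha$ violates one of the bounds of $T_{i'}$,
then $|z-z'|=11$ and again $T_iT_{i'}=0$. Otherwise $H_i$ and $H_{i'}$ commute. To see this, condition on the surface
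outside $Rz+B_{5R/6}$ and $Rz'+B_{5R/6}$. The measure becomes a product over the two boxes, and
\[
H_i=\hat H_i\otimes\Theta_i,\qquad H_{i'}=\Theta_{i'}\otimes\hat H_{i'},
\]
where $\Theta_i$ indicates that the pattern at $z'$ obeys the bounds of $T_i$, and similarly for $\Theta_{i'}$. The
matrix $\hat H_{i'}$ is supported on surfaces with pattern $\alpha'$ or $\beta'\leq\alpha'$, and on these $\Theta_i=1$.
The same holds with $i$ and $i'$ exchanged. So both products equal $\hat H_i\otimes\hat H_{i'}$.

It remains to count the pairs that do not commute. They have $|z-z'|\leq11$ and $L_iL_{i'}^*\neq0$, so some surface $h$
indexes a nonzero column of both $L_i$ and $L_{i'}$. For this surface, $\max_{Q_z}h$ is within $33u$ of $u$ times the
central entry of $\alpha$, and likewise for $z'$ and $\alpha'$. Surfaces are Lipschitz and $R/u=1000$. Hence each entry
of $\alpha'$ and $\beta'$ is zero or within an absolute constant of the central entry of $\alpha$. Thus $\Delta$ is
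bounded independently of $R$, and we can fix $R$ so that $\Delta\eta\leq1/2$.

The kernel of $\sum_iH_i$ consists of the constants. Indeed, suppose $L_if=0$ for all $i$. If all blocks of $h$ are good,
they remain good as we remove its cubes one at a time. Each removal takes place in some $A_z$, so $f(h)=f(h_0)$.
Otherwise $h$ has a corner, and $f(h)$ is an average of values of $f$ at surfaces with smaller $\sum_z\sigma_z$. So $f$ is
constant by induction. Theorem \ref{thm:criterion} now gives
\[
\Var_\mu(f)\leq2\sum_i\|L_if\|^2 .
\]

For given $z$ and $h$, at most one $i=(z,\alpha,\beta)$ has $T_i(h)=1$. For this $i$, $L_if(h)$ is an average of
differences $f(h)-f(h')$, where $h'$ is connected to $h$ by moves over $Rz+B_{9R}$. This is Lemma \ref{lem:paths}, with
$j=0$ for the first family. Once the surface outside $Rz+B_{9R}$ is fixed, there are at most $2^{|B_{9R}|}$ surfaces, and
their weights differ by factors of at most $e^{CR^3}$. By the Cauchy--Schwarz inequality along these paths, the terms at
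$z$ are bounded by a constant, depending on $R$ and $q$, times the part of $\cE(f)$ that comes from moves over
$Rz+B_{9R}$. Summing over $z$ proves Theorem \ref{thm:one}.\qed

\section{Existence of a Spectral Gap for $s$ Colors}\label{sec:colors}

\noindent
\textbf{Reduction to One Marked Pair:}
Write $\psi=\sum_h\sqrt{\mu(h)}\,\ket h\otimes F(h)$, where $F(h)$ lies in the tensor product of the spaces
$\bC^s\otimes\bC^s$ over the pairs of $h$. With the pairs of $h^+$ and $h^-$ identified by the move,
\begin{equation}\label{form}
\langle\psi,H^\Lambda\psi\rangle=\frac1{1+q^2}\sum_{\text{moves}}\mu(h^+)\|F(h^+)-F(h^-)\|^2
+\sum_h\mu(h)\sum_{\text{peaks }\pi}\|P_\pi F(h)\|^2 .
\end{equation}
The operator $\mathcal N=\sum_\pi P_\pi$, where the sum is over all pairs, commutes with $H^\Lambda$. On its kernel every
pair is in the state $\Phi$, and Theorem \ref{thm:one} applies. It remains to bound $H^\Lambda$ from below on the
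eigenspaces $\mathcal N=k\geq1$.

For a real function $g$ of a surface $h$ and one of its pairs $\pi$, let $\|g\|^2=\sum_h\mu(h)\sum_\pi g(h,\pi)^2$ and
\[
\cE'(g)=\sum_{\text{moves}}\mu(h^+)\sum_\pi|g(h^+,\pi)-g(h^-,\pi)|^2
+\sum_h\mu(h)\sum_{\text{peaks }\pi}g(h,\pi)^2 .
\]
If $\mathcal N\psi=k\psi$ with $k\geq1$, put $g(h,\pi)=\|P_\pi F(h)\|$. Then $\|g\|^2=k\|\psi\|^2$, and
\[
\sum_\pi|g(h^+,\pi)-g(h^-,\pi)|^2\leq\sum_\pi\|P_\pi(F(h^+)-F(h^-))\|^2=k\|F(h^+)-F(h^-)\|^2 .
\]
Hence $\cE'(g)\leq2k\langle\psi,H^\Lambda\psi\rangle$. Theorem \ref{thm:gap} therefore follows from the inequality
\begin{equation}\label{marked}
\|g\|^2\leq C\cE'(g),
\end{equation}
which involves neither $s$ nor $\Phi$. A pair never leaves its slice, so in proving \eqref{marked} we may assume that $g$
is supported on one slice.

\medskip\noindent
\textbf{Localization:}
We use a partition of unity, as in the IMS formula \cite{Sim}. Number the steps of the slice by $\bZ$, and let $j(\pi)$ be
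the position of the step $\up$ of $\pi$. Let $\varphi(j)$ be proportional to $\max(0,n-|j|)$, with $\sum_j\varphi(j)^2=1$.
For $t\in\bZ$ put
\[
g_t(h)=\Big(\sum_\pi\varphi(j(\pi)-t)^2g(h,\pi)^2\Big)^{1/2},\qquad\text{so that}\qquad\sum_t\mu(g_t^2)=\|g\|^2 .
\]
A move changes $j(\pi)$ by at most $2$, and for given $(h^+,\pi)$ only a bounded number of moves change it. Also,
$\sum_j(\varphi(j+i)-\varphi(j))^2\leq Cn^{-2}$ for $|i|\leq2$. The triangle inequality in $\ell^2$ gives
\[
\sum_t\cE(g_t)\leq2\cE'(g)+Cn^{-2}\|g\|^2 .
\]
Let $G_t$ be any events with $\mu(G_t)\geq7/8$. Then
\[
\mu(g_t^21_{G_t^c})\leq2\Var_\mu(g_t)+2\mu(G_t^c)\mu(g_t)^2\leq2\Var_\mu(g_t)+\tfrac14\mu(g_t^2).
\]
We apply Theorem \ref{thm:one} to $g_t$, sum over $t$, and fix $n$ large enough to obtain
\begin{equation}\label{localized}
\tfrac12\|g\|^2\leq\sum_t\mu(g_t^21_{G_t})+C\cE'(g).
\end{equation}

\noindent
\textbf{Shrinking the Marked Pair:}
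The \emph{run} of a pair is the row of diamonds whose horizontal diagonals make up the segment between the upper ends of
its two steps. The runs partition the cubes of the slice that are present in $h$ but not in $h_0$, and the peaks are the
pairs with empty run. A move that removes a cube deletes it from one end of its run, and leaves all other runs unchanged.

Over each minimum of the zigzag there is a lowest cube of the slice that is absent from $h_0$. Let $x_t$ be the site of such a
cube closest to position $t$. Let $G_t$ be the event that
\begin{enumerate}
\item[(a)] the path visits a minimum of the zigzag at a position in $(t+n,t+n']$,
\item[(b)] all sites of $\Gamma\cap(x_t+B_{3n'})$ are $r'$-loose, and
\item[(c)] $h\leq M'$ on $x_t+B_{3n'+r'+M'}$.
\end{enumerate}
The lowest cubes are of the form $c+i\zeta$, $i\in\bZ$, and they are equal to or above distinct bottom cubes $c_0+i\zeta$.
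So, by parts (ii), (iii), and (i) of Lemma \ref{lem:heights}, we can choose $n'$, then $r'$, and then $M'$ such that
$\mu(G_t)\geq7/8$ for all $t$.

Let $h\in G_t$ and $|j(\pi)-t|\leq n$. By (a), each cube in the run of $\pi$ is equal to or above a bottom cube over
$x_t+B_{3n'}$. By (b) these bottom cubes can be cut by moves, after which $\pi$ is a peak. By (c) this takes at most $C$
moves, all within distance $C$ of $x_t$, and each of them increases $\mu$. The Cauchy--Schwarz inequality bounds
$\mu(h)g(h,\pi)^2$ by $C$ times the terms of $\cE'(g)$ along this path, including the term of the final peak. Each such term
determines $j(\pi)$ up to a bounded error, and hence determines $h$ outside a bounded set. It is therefore used by at most $C$
starting points $(h,\pi)$. It follows that $\sum_t\mu(g_t^21_{G_t})\leq C\cE'(g)$. Together with \eqref{localized}, this proves
\eqref{marked} and Theorem \ref{thm:gap}.\qed

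\section{The Upper Bound on the Spectral Gap}\label{sec:upper}

In this section $q>0$ is arbitrary. Formula \eqref{form} and the FKG and Holley inequalities hold for all $q$. The trial state
has one pair in a wrong color state, with an amplitude that vanishes when that pair is a peak.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose a unit vector $\Phi'\perp\Phi$. Let $\Phi_\pi$ be the product vector with $\Phi'$ on the pair $\pi$ and $\Phi$ on all other
pairs, and let $g(h,\pi)$ be the number of bottom cubes in the run of $\pi$. Define $\psi$ by $F(h)=\sum_\pi g(h,\pi)\Phi_\pi$. Then
$\psi\perp\Psi^\Lambda$, and the second sum in \eqref{form} vanishes. Only moves of bottom cubes contribute to the first sum. For each
zero of $h^-$ in $\Lambda\cap\Gamma$ there are at most $2^m\leq8$ of them, and each changes $g$ by one on $m$ pairs. Since
$\mu(h^+)/(1+q^2)\leq\mu(h^-)$ and $g^2\geq g$,
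\[
\langle\psi,H^\Lambda\psi\rangle\leq8m\,p_\Lambda|\Lambda\cap\Gamma|,\qquad
\|\psi\|^2\geq m(1-p_\Lambda)|\Lambda\cap\Gamma| .
\]
This gives the bound on $\gamma(\Lambda)$.

The probability $\mu_\Lambda(h(x)=0)$ is decreasing in $q$ and in $\Lambda$. So the second claim follows if
$p=\inf_\Lambda\mu_\Lambda(h(0)=0)$ vanishes for $q=1$. Consider the sites $x\in B_n$ with $h_0(x)=2$, no two of which are adjacent.
Call $x$ \emph{exposed} if $h$ vanishes at the three or four sites of $\Gamma\cap(x+B_1)$. By FKG this has probability at least $p^4$.
Lowering $h\in\Omega_{B_n}$ by $m$ on any set of exposed sites gives a surface $\tilde h\geq h_0-m$, from which $h$ and the set can be
recovered.

The largest surface in $\Omega_{B_n}$ is $b_n(x)=\min_{y\notin B_n}(h_0(y)+N(x-y))$. Since $0\leq h_0\leq2$, we have $b_{n+5}\geq b_n+3$
on $B_n$. So $\tilde h\mapsto(\tilde h+m)\wedge b_{n+5}$ is an injection into $\Omega_{B_{n+5}}$. By Jensen's inequality,
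\[
|\Omega_{B_{n+5}}|\geq|\Omega_{B_n}|\;\mu_{B_n}\big(2^{\#\text{exposed sites}}\big)\geq|\Omega_{B_n}|\,2^{p^4n^2/2}
\]
for large $n$. If $p>0$, then $\log|\Omega_{B_n}|$ grows at least like $n^3$, which contradicts \eqref{count}.
\end{proof}

\section*{Appendix}

Here we prove Lemma \ref{lem:disagree}. We use three results from percolation theory.
\begin{enumerate}
\item[(A)] \cite{She}, \cite[Theorem 1.5]{DRT}. On a planar, locally finite, doubly periodic graph, there is no translation invariant bond
percolation satisfying FKG for which both the configuration and its dual almost surely have a unique infinite cluster.
\item[(B)] \cite{BK}. In a translation invariant percolation on such a graph, almost surely no cluster has three or more ends.
\item[(C)] \cite[Theorem 1.1]{DRT}. Consider a measure on finitely many bits $X_c$ for which the conditional probability of $X_c=1$, given
any set of bits, is increasing in their values. If a decision tree determines an increasing event $A$ and queries $X_c$ with probability
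$\delta_c$, then $\Var(1_A)\leq\sum_c\delta_c\Cov(1_A,X_c)$.
\end{enumerate}
The comparison of a surface with an independent copy translated by one step appears in the delocalization arguments of \cite{She,CPST}. In our
setting this translation exchanges the floors $h_0$ and $h_1$, and the parameter $\omega$ interpolates between them. For two surfaces $h$ and
$g$ we write
\[
D=\{x:h(x)>g(x+e_1)\}.
\]

\begin{proof}[Proof of Lemma \ref{lem:disagree}]
The lowest surface for $\nu^\omega_{4n,t_n}$ is at most $h_0+n/4$ and equals $h_0$ on $B_{3n}$. So all sites of $B_{2n}$ are $0$-low for this
measure. All sites are $0$-low for $\nu^\omega_{n,0}$.

\smallskip\noindent
\emph{1. Uniqueness for almost every $\omega$.} Call an infinite-volume Gibbs measure $\nu$ for the weights with parameter $\omega$ \emph{tame} if
it satisfies the bound of Lemma \ref{lem:heights}(i), with $\lambda=0$, at every site. The sequences $\nu^\omega_{n,0}$ and $\nu^\omega_{4n,t_n}$ are
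tight, and their limit points are tame. If $\nu$ is tame and $0\leq f\leq1$ is increasing and depends only on $B_n$, then
\begin{equation}\label{sandwich}
\nu^\omega_{n,0}(f)\leq\nu(f)\leq\nu^\omega_{n,t}(f)+Cne^{-\kappa t^3}.
\end{equation}
So the two sequences converge to the smallest and the largest tame measure, $\nu^\omega_-$ and $\nu^\omega_+$. Both are therefore $\Gamma$-invariant.
If they coincide, the same comparison shows that the conditional expectation of a local increasing function, given the exterior of $B_{4n}$,
converges in probability to a constant. The measure is then tail trivial, and hence mixing.

To show that they coincide for almost every $\omega$, we adapt the argument of \cite{LM}. Let $t=m\lceil\log n\rceil$, and let $Z_{n,t}(\omega)$ be
the partition function of $\nu^\omega_{n,t}$, with weights computed from all cubes over $B_n$ that are absent from $h_0$. Then
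\begin{equation}\label{pressure}
|\log Z_{n,t}(\omega)-\log Z_{n,0}(\omega)|\leq Cnt^2
\end{equation}
for large $n$. In one direction, take the maximum of $h$ with the lowest surface for $\nu^\omega_{n,t}$. In the other, restrict to $h\leq2t$ on
$B_n$, which has probability at least $1/2$ by Lemma \ref{lem:heights}(i), and take the minimum with the largest surface in $\Omega_{B_n}$. In $B_n$,
both maps alter only a fixed set of $Cnt$ sites, each by at most $2t$. So \eqref{pressure} follows from \eqref{count}.

The derivative $\omega\,\partial_\omega\log Z_{n,t}$ is the expected number of absent soft cubes over $B_n$. Put
$p_\pm(\omega)=\nu^\omega_\pm(h(0)=0)$, so that $p_-\geq p_+$. Monotonicity and \eqref{sandwich} give
\[
\omega\,\partial_\omega\log\frac{Z_{n,0}}{Z_{n,t}}\geq|\Gamma\cap B_n|\,\big(p_-(\omega)-p_+(\omega)-Cne^{-\kappa t^3}\big).
\]
Integrating over $\omega$ and using \eqref{pressure}, we find that $p_-=p_+$ almost everywhere.

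Fix such an $\omega$, and couple $\nu^\omega_\pm$ so that the surfaces satisfy $h_-\leq h_+$. In any such coupling they have the same bottom cubes
almost surely. Suppose that, with positive probability, a cube $c'$ is present in $h_+$ and absent in $h_-$. Let $c<c'$ be a bottom cube. By tameness,
$h_-$ almost surely has finitely many cubes above $c$. So for some $k$ the above event occurs with positive probability jointly with the event that
all of these cubes have level at most $k$. Now resample each cube $c''\geq c$ of level at most $k$, other than $c'$, conditionally on all other cubes.
Do this in decreasing order of level, with the same uniform random variables for both surfaces. This preserves the marginals and the order. With
positive probability every resampled cube is removed whenever this is possible. Then $h_-$ loses $c$, while $h_+$ keeps $c'$ and hence $c$. This is a
contradiction, so $\nu^\omega_-=\nu^\omega_+$.

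\smallskip\noindent
\emph{2. Absence of percolation.} Choose $\omega_*\in(2/5,3/5)$ with $\nu^{\omega_*}_-=\nu^{\omega_*}_+$, and let $h,g$ be independent with this law.
Declare an edge open if both of its endpoints are in $D$. This percolation is $\Gamma$-invariant and ergodic. It is increasing in $h$ and decreasing in
$g$, so it satisfies FKG.

It has at most one infinite cluster. Indeed, for a large multiple $k$ of $m$, replace $h(x)$ by $h(x)\vee(k-N(-x))$. This changes $h$ only in $B_k$ and
can only enlarge $D$. It puts any given box inside $D$ once $k$ is large enough, and by the Gibbs property it maps events of positive probability to
events of positive probability. The number of infinite clusters is almost surely constant. If it were finite and at least two, merging them in this way
would give a contradiction. If it were infinite, merging three of them would contradict (B). Raising $g$ instead of $h$ shows that the dual also has at
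most one infinite cluster.

Let $v=-e_1$ if $m=2$, and $v=e_2$ if $m=3$. Then $v-e_1\in\Gamma$, so $D'=\{y:g(y)>h(y+v)\}$ has the same law as $D$. Also $h(y-e_1)\leq h(y+v)+m-2$.
For $y\in D'$, the congruences give $g(y)\geq h(y+v)+m-1>h(y-e_1)$. Thus $D'-e_1$ is disjoint from $D$. If $D$ had an infinite cluster, then almost surely
so would its complement, and hence so would the dual percolation. This contradicts (A). So all clusters of $D$ are finite.

\smallskip\noindent
\emph{3. A differential inequality.} For $\theta\in[1/4,2/5]$ and $n\geq3$, let $h$ and $g$ be independent with laws $\nu^{1-\theta}_{4n,t_n}$ and
$\nu^\theta_{3n,0}$. Let $A$ be the event that $D$ joins $B_2$ to $\partial B_n$, and $f_n(\theta)=\bP(A)$. Put $f_0=f_1=f_2=1$ and
$\bar f_n=\frac1n\sum_{j<n}f_j$. These functions are increasing in $\theta$. As $n\to\infty$ at $\theta=2/5$, the laws of $h$ and $g$ converge to measures
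that lie, respectively, below and above the measure of Step 2. Hence $f_n(2/5)\to0$. We claim that
\begin{equation}\label{diffineq}
f_n'\geq\kappa\,\bar f_n^{\,-1/2}f_n .
\end{equation}

We apply (C), with bits $X_c$ that indicate presence for the cubes of $h$ and absence for the cubes of $g$. Differentiating the weights shows that $f_n'$ is
at least the sum of $\Cov(1_A,X_c)$ over the soft cubes of both surfaces, and all of these covariances are non-negative. Let $c$ be a cube over $B_{n+1}$
that is absent from $h_0$, and let $c_0\leq c$ be a bottom cube of the same surface within distance $2$. The absence of $c_0$ implies that of $c$. By FKG and
Lemma \ref{lem:heights}(ii),
\begin{equation}\label{covs}
\Cov(1_A,X_c)\leq|\bP(A\mid c\text{ absent})-\bP(A)|\leq|\bP(A\mid c_0\text{ absent})-\bP(A)|\leq\delta^{-1}\Cov(1_A,X_{c_0}).
\end{equation}

As in \cite{DRT}, choose $k$ uniformly from $\{2,\dots,n\}$ and explore the clusters of $\partial B_k$ in $D\cap B_n$. This determines $A$. To examine a site
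$x$, we query the cubes of $h$ over $x$ and of $g$ over $x+e_1$ from the floor upward, stopping in each column at the first absent cube. Put
$j=\lfloor||x|-k|/8\rfloor$, and choose $x'\in\Gamma$ with $|x'-x|\leq1$. If $j\geq3$ and $x$ is examined, then $D$ joins $x'+B_2$ to $x'+\partial B_j$.
Condition on both surfaces outside $x'+B_{4j}$. Except with probability $Ce^{-\kappa j}$, we have $h\leq t_j$ on the sites adjacent to this box. By
monotonicity, $x$ is thus examined with probability at most $f_j+Ce^{-\kappa j}$. Averaged over $k$, this is at most $C\bar f_n$.

A cube at level $l$ is queried only if its site is examined and the height there is at least $l$. By the Cauchy--Schwarz inequality and Lemma
\ref{lem:heights}(i), this has probability at most $C\bar f_n^{1/2}e^{-\kappa l^3}$. We insert this bound and \eqref{covs} into (C), averaged over $k$, and sum
over $l$. The result is
\[
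f_n(1-f_n)\leq C\bar f_n^{1/2}f_n' .
\]
Finally, $D\cap B_2=\emptyset$ if $h=0$ on $\Gamma\cap B_4$ and $g\geq h_1$ on $B_3$. The first event has probability at least $\delta^{81}$. The second is at
least as likely as under $\nu^{2/5}_{9,0}$, where it has positive probability. So $1-f_n\geq\kappa$, and \eqref{diffineq} follows.

\smallskip\noindent
\emph{4. Integration.} For small $\epsilon>0$ put $\epsilon_j=\epsilon^{2^j}$, $\theta_0=2/5$, and $\theta_{j+1}=\theta_j-\epsilon_j^{1/4}$. We choose $\epsilon$ so
that $\theta_j\geq1/3$ and $\exp(-\kappa\epsilon_j^{-1/4})\leq\epsilon_{j+1}/2$ for all $j$, with $\kappa$ from \eqref{diffineq}. Choose $n_0\geq3$ with
$\bar f_n(\theta_0)\leq\epsilon_0$ for all $n\geq n_0$, and put $n_{j+1}=\lceil2n_j/\epsilon_{j+1}\rceil$. Then
\[
\bar f_n(\theta_j)\leq\epsilon_j\qquad\text{for all }n\geq n_j .
\]
Indeed, if this holds for $j$, then integrating \eqref{diffineq} gives $f_n(\theta_{j+1})\leq\epsilon_{j+1}/2$ for $n\geq n_j$. So
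$\bar f_n(\theta_{j+1})\leq n_j/n+\epsilon_{j+1}/2$, which is the statement for $j+1$. Since $n_{j+1}\leq n_03^{j+1}\epsilon_j^{-4}\leq C\epsilon_j^{-5}$, we obtain
$\bar f_n(1/3)\leq Cn^{-1/5}$. One more integration of \eqref{diffineq} gives
\[
f_n(1/4)\leq\exp(-\kappa n^{1/10}).
\]

Now let $h,h'$ be as in the lemma. The law of $h$ is dominated by $\nu^{3/4}_{4n,t_n}$. The surface $g=h'(\cdot-e_1)+1$ ranges over all surfaces above $h_1$ that
equal $h_1$ outside $B_{4n}+e_1$. All soft cubes are present in these surfaces, so its law has the form $\nu^\omega_{[a,b]}$ for every $\omega$, and it dominates
$\nu^{1/4}_{3n,0}$. By the congruences, $h(x)\neq g(x+e_1)$, so $\{h>h'\}=D$. The probability in the lemma is therefore at most $f_n(1/4)$.
\end{proof}

\end{document}
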